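\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,hyperref}
\usepackage[margin=1in]{geometry}

\newcommand{\sE}{\mathscr{E}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\sG}{\mathscr{G}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\sM}{\mathscr{M}}
\newcommand{\sN}{\mathscr{N}}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bC}{\mathbb{C}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Sym}{Sym}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{notation}{Notation and definitions}
\numberwithin{equation}{thm}

\begin{document}

\title[Projective spaces and hyperquadrics]{A short proof of the cohomological
characterization of projective spaces and hyperquadrics}
\author{Claude}
\date{Autonomous unpublished manuscript}
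\maketitle

\section{Introduction}

Few projective manifolds have a tangent bundle with strong positivity
properties. Hypotheses of this kind tend to leave only projective spaces, and
sometimes hyperquadrics. We give a short proof of one such result, due to
Araujo, Druel and Kov\'acs (Theorem~\ref{main}).

Kobayashi and Ochiai \cite{KO73} recognized both kinds of varieties by their
first Chern class. Mori \cite{Mor79} showed that $T_X$ is ample only when $X$ is
a projective space. Wahl \cite{Wah83} reached the same conclusion when $T_X$
contains an ample line bundle, and Andreatta and Wi\'sniewski \cite{AW01} when
it contains an ample vector bundle of any rank. The following extension of
Wahl's theorem was proposed by Beauville \cite{Bea00}. We write
$(Q_n,\sO_{Q_n}(1))$ for a smooth quadric in $\bP^{n+1}$ with its hyperplane
bundle, the plane conic included.

\begin{thm}[{\cite[Theorem 1.1]{ADK08}}]\label{main}
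Let $\sL$ be an ample line bundle on a complex projective manifold $X$ of
dimension $n$. Suppose that $\wedge^pT_X\otimes\sL^{-p}$ has a non-zero global
section for some $p\geq1$. Then $(X,\sL)\simeq(\bP^n,\sO_{\bP^n}(1))$, or else
$p=n$ and $(X,\sL)\simeq(Q_n,\sO_{Q_n}(1))$.
\end{thm}

The proof in \cite{ADK08} is an induction on $n$, which passes through the
quotient of $X$ by a minimal family of rational curves. It draws on Miyaoka's
uniruledness criterion, Wahl's theorem, the theory of varieties of minimal
rational tangents, the theorem of Graber, Harris and Starr, the semipositivity
of direct images, and the rationality theorem of Bogomolov and McQuillan. Druel
and Paris \cite{DP13} extended that method to tensor powers, and the recent
generalizations in \cite{Gho26} and \cite{GK26} rest on their theorem.

The proof below needs none of these results, and no induction. Besides standard
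foundations, it uses the semistability of tensor products, Kawamata--Viehweg
vanishing, the Hodge index inequality, and the theorem of Kobayashi and Ochiai.

We look at the maximal destabilizing subsheaf $\sF\subseteq T_X$ with respect to
$\sL$. The given section $s$ forces the inequality of slopes
$\mu(\sF)\geq\mu(\sL)$. If $\sF=T_X$, this is a bound on $c_1(X)$, and the
classical argument of Kobayashi and Ochiai applies. If not, we use the
following.

\begin{thm}[see Theorem~\ref{leaves}]\label{intro-leaves}
Suppose that $\sF$ has rank $r<n$ and that $\mu(\sF)\geq\mu(\sL)$. Then
$\mu(\sF)=\mu(\sL)$, and $\sF$ is a foliation. The normalized closure of its
general leaf, polarized by $\sL$, is $(\bP^r,\sO_{\bP^r}(1))$.
\end{thm}

The equality of slopes makes $s$ tangent to the leaves. Restricting $s$ to a
one-parameter family of leaves, we find that their closures share a point. So
$X$ is swept out by lines through one point, and is a projective space.

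The closest earlier work is H\"oring's \cite{Hor14}. He studies the same
foliation on a normal variety $X$, identifies its leaves through their adjoint
linear systems, and proves that $\mu(\sF)\leq\mu(\sL)$ unless $X$ is a
projective space. He deduces a weak form of Theorem~\ref{main}: $X$ is a quadric
or a birational image of a projective bundle. His tools include the positivity
of relative adjoint divisors, the minimal model program, and the positivity of
Schur classes. We keep his outline for Theorem~\ref{intro-leaves}, but replace
these tools with two short arguments. One is an application of the residue
theorem (Lemma~\ref{residue}), and the other uses the symmetry of the graph of
$\sF$ in $X\times X$ (Lemma~\ref{hodge}). Foliations given by destabilizing
subsheaves go back to Miyaoka \cite{Miy87}. Druel \cite{Dru04} used algebraic
leaves to reprove Wahl's theorem, and common points of leaves were exploited by
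Araujo and Druel \cite{AD13}. Other borrowed arguments are credited where they
appear.

Section~\ref{sec-adjoint} contains criteria for a variety to be a projective
space, and the residue argument. Theorem~\ref{intro-leaves} is established in
Section~\ref{sec-foliation}. Section~\ref{sec-fields} collects three elementary
facts on $p$-vector fields, and Section~\ref{sec-proof} completes the proof of
Theorem~\ref{main}.

\begin{notation}
Varieties are reduced, irreducible and defined over $\bC$. The projective bundle
$\bP(\sE)$ parametrizes rank one quotients of $\sE$, and $Z_x$ is the fiber over
$x$ of a morphism $Z\to C$. When a variety $Y$ comes with a morphism to the
variety carrying $\sL$, we write $\sL_Y$ for the pullback. By
\emph{Kawamata--Viehweg vanishing} we mean that $H^i(W,\omega_W\otimes\sM)=0$
for $i>0$ if $W$ is smooth and projective and $\sM$ is a nef and big line bundle
\cite[Theorem 4.3.1]{Laz04}.
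\end{notation}

\section{Sections of adjoint line bundles}\label{sec-adjoint}

This section explains how to recognize a projective space by the absence of
adjoint sections, and how to force such sections to vanish. We start from the
classical criteria.

\begin{thm}[{\cite[\S\S1--2]{KO73}}]\label{KO}
Let $\sL$ be an ample line bundle on a projective variety $F$ of dimension $r$.
\begin{enumerate}
\item If $c_1(\sL)^r=1$ and $h^0(F,\sL)\geq r+1$, then
$(F,\sL)\simeq(\bP^r,\sO_{\bP^r}(1))$.
\item If $F$ is smooth and $\omega_F\simeq\sL^{-r}$, then
$(F,\sL)\simeq(Q_r,\sO_{Q_r}(1))$.
\end{enumerate}
\end{thm}

The next variant is due to Fujita \cite{Fuj89}. We include a proof.

\begin{lemma}\label{fujita}
Let $\sL$ be an ample line bundle on a normal projective variety $F$ of
dimension $r\geq1$, and let $\rho:G\to F$ be a resolution of singularities. If
$H^0(G,\omega_G\otimes\sL_G^j)=0$ for $1\leq j\leq r$, then
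$(F,\sL)\simeq(\bP^r,\sO_{\bP^r}(1))$.
\end{lemma}

\begin{proof}
Set $d=c_1(\sL)^r$ and $P(j)=\chi(G,\omega_G\otimes\sL_G^j)$. By
Kawamata--Viehweg vanishing, $P(j)=h^0(G,\omega_G\otimes\sL_G^j)$ for $j\geq1$.
So the polynomial $P$ has the roots $1,\dots,r$, and $P(j)=d\binom{j-1}{r}$.
Comparing the coefficient of $j^{r-1}$ with Riemann--Roch gives
$K_G\cdot c_1(\sL_G)^{r-1}=-(r+1)d$.

Since $P(r+1)>0$, there is a divisor $B\in|\omega_G\otimes\sL_G^{r+1}|$. It
satisfies $B\cdot c_1(\sL_G)^{r-1}=0$, so it is $\rho$-exceptional and
$\rho_*\sO_G(B)=\sO_F$. Hence $h^0(F,\sL^i)=P(r+1+i)$ for $i\geq0$. Taking $i=0$
and $i=1$ we get $d=1$ and $h^0(F,\sL)=r+1$, and Theorem~\ref{KO}(1) applies.
\end{proof}

\begin{cor}\label{lines}
Let $\sL$ be an ample line bundle on a projective manifold $X$ of dimension $n$,
and let $z\in X$. Suppose that the images of the morphisms $f:\bP^1\to X$ with
$f(0)=z$ and $\deg f^*\sL=1$ cover a Zariski dense subset of $X$. Then
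$(X,\sL)\simeq(\bP^n,\sO_{\bP^n}(1))$.
\end{cor}

\begin{proof}
These morphisms form a scheme of finite type, whose tangent space at $[f]$
consists of the sections of $f^*T_X$ vanishing at $0$. Evaluation at $\infty$ is
dominant on some irreducible component $S$. By generic smoothness, for general
$[f]\in S$ those sections generate $f^*T_X$ at $\infty$. So in a splitting of
$f^*T_X$ into line bundles all degrees are at least $1$, and one is at least $2$
because $df\neq0$. Thus $\deg f^*T_X\geq n+1$. For $j\leq n$ the bundle
$\omega_X\otimes\sL^j$ then has negative degree on the curves from $S$, and so
has no non-zero section. Now apply Lemma~\ref{fujita}.
\end{proof}

The hypothesis of Lemma~\ref{fujita} will be checked on the leaves of a
foliation by means of the following observation. A related use of vanishing, for
quadric bundles, appears in \cite[\S3]{Hor14}.

\begin{lemma}\label{residue}
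Let $\pi:W\to C$ be a morphism from a projective manifold onto a smooth curve,
with a section $\Sigma\subset W$ whose normal bundle is $\sN$. Let $\sM$ be a
nef and big line bundle on $W$ such that $\deg\sM|_\Sigma\leq\deg\sN$. Let $D$
be a smooth irreducible component of a fiber of $\pi$, meeting $\Sigma$ at a
point $w$. Then every global section of $\omega_D\otimes\sM|_D$ vanishes at $w$.
\end{lemma}

\begin{proof}
The line bundle $\det\sN\otimes\sM^{-1}|_\Sigma$ on $\Sigma\simeq C$ has
non-negative degree. Twisting $\sM$ by its pullback keeps $\sM$ nef and big and
does not change $\sM|_D$. So we may assume that $\sM|_\Sigma\simeq\det\sN$. As
$D$ meets $\Sigma$ transversally and only at $w$, adjunction gives
$$
(\omega_W(D)\otimes\sM)|_D\simeq\omega_D\otimes\sM|_D
\qquad\text{and}\qquad
(\omega_W(D)\otimes\sM)|_\Sigma\simeq\omega_\Sigma(w).
$$
Since $H^1(W,\omega_W\otimes\sM)=0$, any section of $\omega_D\otimes\sM|_D$
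extends to a section of $\omega_W(D)\otimes\sM$. Its restriction to $\Sigma$ is
a global section of $\omega_\Sigma(w)$, and vanishes at $w$ by the residue
theorem.
\end{proof}

\section{The maximal destabilizing subsheaf of the tangent bundle}
\label{sec-foliation}

Here we prove Theorem~\ref{intro-leaves}. Throughout, $\sL$ is an ample line
bundle on a projective manifold $X$ of dimension $n$.

\begin{defn}
The \emph{slope} of a non-zero torsion-free sheaf $\sG$ on $X$ is
$$
\mu(\sG)=\frac{c_1(\sG)\cdot c_1(\sL)^{n-1}}{\rk(\sG)\,c_1(\sL)^n},
$$
so that $\mu(\sL)=1$. Let $\mu_{\max}(\sG)$ be the largest slope of a non-zero
subsheaf of $\sG$. The largest subsheaf $\sG'$ with this slope is the
\emph{maximal destabilizing subsheaf}. It is semistable and saturated, and
$\mu_{\max}(\sG/\sG')<\mu(\sG')$ if $\sG'\neq\sG$ \cite[\S1.6]{HL10}.
\end{defn}

Duals of semistable sheaves are semistable, and so are their tensor products
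modulo torsion \cite[Theorem 3.1.4]{HL10}. Applied to Harder--Narasimhan
filtrations, this has the following consequence. Let $\sG_1,\dots,\sG_k$ be
torsion-free sheaves, locally free on an open set $X^\circ$ whose complement has
codimension at least $2$. Then
\begin{equation}\label{tensor}
\mu_{\max}(\sG_1)+\dots+\mu_{\max}(\sG_k)<0
\quad\Longrightarrow\quad
H^0(X^\circ,\sG_1\otimes\dots\otimes\sG_k)=0.
\end{equation}
Holomorphic and algebraic sections agree here, since both extend to sections of
the reflexive hull on $X$.

Let $\sF$ be the maximal destabilizing subsheaf of $T_X$, and $r$ its rank.
\emph{For the rest of this section we assume that $r<n$ and $\mu(\sF)\geq1$.}

Let $X^\circ$ be the open set where $\sF$ is a subbundle of $T_X$. Its
complement has codimension at least $2$. The Lie bracket defines a section of
$\sF^*\otimes\sF^*\otimes(T_X/\sF)$ over $X^\circ$, which is zero by
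\eqref{tensor}. So $\sF$ is a regular foliation on $X^\circ$. For $x\in X^\circ$
we denote by $F_x\subseteq X$ the Zariski closure of the leaf through $x$.

In a foliated chart $U$, the pairs of points lying on the same local leaf form a
submanifold of $U\times U$ of dimension $n+r$. These submanifolds define a germ
$\Lambda$ of complex manifold along the diagonal of $X^\circ$. The first
projection $\Lambda\to X^\circ$ is a submersion whose fibers are local leaves,
so the normal bundle of the diagonal in $\Lambda$ is $\sF|_{X^\circ}$. Let
$\Gamma\subseteq X\times X$ be the Zariski closure of $\Lambda$. It is
irreducible because $X^\circ$ is connected, and it is invariant under the
exchange of the two factors.

The next lemma is the algebraicity argument of Bost \cite{Bos01} and Bogomolov
and McQuillan \cite{BM16}, in the form used by Campana and P\u{a}un \cite{CP19}.

\begin{lemma}\label{graph}
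The variety $\Gamma$ has dimension $n+r$.
\end{lemma}

\begin{proof}
Let $l\geq1$. A non-zero section of $(\sL\boxtimes\sL)^l$ on $\Gamma$,
restricted to $\Lambda$, vanishes to some finite order $k$ along the diagonal.
Its leading term is a non-zero section of $\Sym^k\sF^*\otimes\sL^{2l}$ over
$X^\circ$, so $k\leq2l$ by \eqref{tensor}. Fix an injection
$\sF^*\hookrightarrow(\sL^a)^{\oplus r}$ with $a>0$. Filtering by the order of
vanishing, we get
$$
h^0\big(\Gamma,(\sL\boxtimes\sL)^l\big)
\leq\sum_{k=0}^{2l}h^0(X^\circ,\Sym^k\sF^*\otimes\sL^{2l})
\leq\sum_{k=0}^{2l}\binom{k+r-1}{r-1}h^0(X,\sL^{ak+2l})=O(l^{n+r}).
$$
As $\sL\boxtimes\sL$ is ample, $\dim\Gamma\leq n+r=\dim\Lambda$.
\end{proof}

We now cut $\Gamma$ down to a family of leaves over a curve, as in \cite{BM16}
and \cite{KST07}. Fix $m$ such that $\sL^m$ is very ample. By Bertini's
theorems, applied to $X$ and to the first projection $\Gamma\to X$, the tuples
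in a dense open subset of $|\sL^m|^{n-1}$ cut out smooth connected curves
$C\subset X^\circ$ for which
$$
\Gamma_C=\Gamma\cap(C\times X)
$$
is a variety of dimension $r+1$. We call these curves \emph{admissible}. Their
union $V$ is Zariski open in $X$, since the incidence variety in
$X\times|\sL^m|^{n-1}$ is a fiber bundle over $X$.

Given an admissible curve $C$, let $Z$ be the normalization of $\Gamma_C$. Let
$\pi:Z\to C$ and $e:Z\to X$ be the two projections, and set $\sL_Z=e^*\sL$. This
line bundle is nef, and it is $\pi$-ample because $(\pi,e)$ is finite.

\begin{lemma}\label{family}
With this notation, the following hold.
\begin{enumerate}
\item The diagonal of $C$ lifts to a section $\Sigma\subset Z$ of $\pi$. In an
analytic neighborhood of $\Sigma$, the morphism $\pi$ is smooth and $e$ maps its
fibers isomorphically onto local leaves of $\sF$. In particular the normal
bundle of $\Sigma$ is $\sF|_C$.
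\item For $x\in C$, let $D_x$ be the irreducible component of $Z_x$ that meets
$\Sigma$. Then $e(D_x)=F_x$, and $\dim F_x=r$.
\item For general $x\in C$, the fiber of $\Gamma$ over $x$ is $F_x$, and $Z_x$
is its normalization.
\end{enumerate}
\end{lemma}

\begin{proof}
The manifold $\Lambda\cap(C\times X)$ lies in $\Gamma_C$ and has the same
dimension. At each of its points it is therefore an analytic branch of
$\Gamma_C$, and so it lifts to an analytic open subset of $Z$. This proves (1).
Statement (2) follows by taking Zariski closures. Since $Z$ is a normal variety
and $\pi$ has a section, the general fiber $Z_x$ is normal and connected, hence
equal to $D_x$. It maps finitely and birationally onto the fiber of $\Gamma_C$
over $x$, which gives (3).
\end{proof}

\begin{lemma}\label{hodge}
We have $c_1(\sL_Z)^{r+1}\geq\deg\sL_C$. In particular $\sL_Z$ is big.
\end{lemma}

\begin{proof}
Let $\alpha$ and $\beta$ be the pullbacks of $c_1(\sL)$ to $\Gamma$ under the
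first and second projections. Set $\gamma=\alpha^r\beta^r$ and $q=n-r\geq1$. The
Hodge index inequality for nef classes, in the form due to Khovanskii and
Teissier \cite[\S1.6.A]{Laz04}, reads
$$
(\alpha^{q-1}\beta\gamma)^q\geq(\alpha^q\gamma)^{q-1}(\beta^q\gamma).
$$
The symmetry of $\Gamma$ gives $\beta^q\gamma=\alpha^q\gamma$, and hence
$\alpha^{n-1}\beta^{r+1}\geq\alpha^n\beta^r$. Since $\Gamma_C$ has class
$(m\alpha)^{n-1}$ on $\Gamma$, it follows that
$$
c_1(\sL_Z)^{r+1}\geq\pi^*c_1(\sL_C)\cdot c_1(\sL_Z)^r
=\deg\sL_C\cdot\big(c_1(\sL_Z)^r\cdot Z_x\big)\geq\deg\sL_C.
$$
\end{proof}

\begin{thm}\label{leaves}
Assume as above that $r<n$ and $\mu(\sF)\geq1$.
\begin{enumerate}
\item For every $x\in V$, the normalization of $F_x$, polarized by $\sL$, is
$(\bP^r,\sO_{\bP^r}(1))$.
\item For every admissible curve $C$, there is a vector bundle $\sE$ of rank
$r+1$ on $C$ such that $(Z,\sL_Z)\simeq(\bP(\sE),\sO_{\bP(\sE)}(1))$ over $C$.
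\item $\mu(\sF)=1$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) Let $G\to F_x$ be a resolution of singularities. By Lemma~\ref{fujita}, it
is enough to rule out a non-zero section $\eta$ of $\omega_G\otimes\sL_G^j$ with
$1\leq j\leq r$. The leaf through $x$ is Zariski dense in $F_x$. After moving
$x$ along this leaf to another point of $V$, we may thus assume that $G\to F_x$
is an isomorphism near $x$ and that $\eta(x)\neq0$.

Take an admissible curve $C$ through $x$. Choose a resolution $W\to Z$ that is
an isomorphism near $\Sigma$, and on which the strict transform $D$ of $D_x$ is
smooth. By Lemma~\ref{family}, $e$ induces a rational map $D\dashrightarrow G$
over $X$ that is a local analytic isomorphism at the point $w=D\cap\Sigma$. This
map is defined in codimension one, so $\eta$ pulls back to a global section of
$\omega_D\otimes\sL_D^j$ that does not vanish at $w$. On the other hand,
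$\sL_W^j$ is nef and big by Lemma~\ref{hodge}, and
$$
\deg\sL_W^j|_\Sigma=j\deg\sL_C\leq r\mu(\sF)\deg\sL_C=\deg\sF|_C.
$$
This contradicts Lemma~\ref{residue}.

(2) We argue as in \cite[Corollary 5.4]{Fuj75}. By (1) and
Lemma~\ref{family}(3), the general fiber of the flat morphism $\pi$ is
$(\bP^r,\sO_{\bP^r}(1))$. So every fiber $Z_x$ has degree $1$ with respect to
$\sL_Z$, and is therefore irreducible and generically reduced. Being a Cartier
divisor on a normal variety, it is reduced. By semicontinuity,
$h^0(Z_x,\sL_{Z_x})\geq r+1$. Hence every fiber is $(\bP^r,\sO_{\bP^r}(1))$ by
Theorem~\ref{KO}(1), and we may take $\sE=\pi_*\sL_Z$.

(3) We have $\det T_{Z/C}\simeq\sL_Z^{r+1}\otimes\pi^*\det\sE^*$ and
$\deg\sE=c_1(\sL_Z)^{r+1}$. Restricting to $\Sigma$ and using Lemma~\ref{hodge},
we obtain
$$
r\mu(\sF)\deg\sL_C=\deg\sF|_C=(r+1)\deg\sL_C-\deg\sE\leq r\deg\sL_C.
$$
Thus $\mu(\sF)\leq1$.
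\end{proof}

\section{Twisted $p$-vector fields}\label{sec-fields}

We need three facts about sections of twists of $\wedge^pT$. The first is a
special case of \cite[Proposition 4.5]{ADK08}, and for $p=1$ of Seidenberg's
theorem \cite{Sei66}. With a suitable choice of coordinates it comes down to a
count of orders of vanishing.

\begin{lemma}\label{lift}
Let $\nu:Z\to Y$ be a finite morphism of smooth varieties that is birational
onto its image, and $\sM$ a line bundle on $Y$. Let $\tau$ be a rational section
of $\wedge^pT_Z\otimes\nu^*\sM$, with $p\geq1$. If $d\nu(\tau)=\nu^*\sigma$ for
some $\sigma\in H^0(Y,\wedge^pT_Y\otimes\sM)$, then $\tau$ is regular.
\end{lemma}

\begin{proof}
We may assume that $Y$ is affine and $\sM$ is trivial. Let $A\subseteq\sO(Z)$ be
the image of $\sO(Y)$. Its fraction field is $\bC(Z)$, and
$\tau(da_1,\dots,da_p)\in A$ for all $a_1,\dots,a_p\in A$.

Let $D\subset Z$ be a prime divisor, with local equation $t$ and valuation $v$.
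It suffices to show that $\tau$ has no pole along $D$. As $\nu|_D$ is
generically unramified, there are $z_1,\dots,z_k\in A$ such that
$dt,dz_1,\dots,dz_k$ is a frame of $\Omega_Z$ at the generic point of $D$. The
coefficients $\tau(dz_{i_1},\dots,dz_{i_p})$ lie in $A$. The other coefficients
have the form $\theta(t)$, where
$$
\theta(a)=\tau(dz_{i_1},\dots,dz_{i_{p-1}},da)
$$
is a derivation of $\bC(Z)$ with $\theta(A)\subseteq A$.

Suppose that $v(\theta(t))=-l<0$. From
$\theta=\theta(t)\,\partial_t+\sum\theta(z_i)\,\partial_{z_i}$ we see that
$v(\theta(a))=v(a)-(l+1)$ whenever $a\neq0$ and $v(a)>0$. Since $v\geq0$ on $A$,
applying $\theta$ repeatedly shows that $l+1$ divides $v(a)$ for every non-zero
$a\in A$. The same then holds in the fraction field of $A$, contradicting
$v(t)=1$.
\end{proof}

\begin{lemma}\label{bundle}
Let $\sE$ be a vector bundle of rank $r+1$ on a smooth projective curve $C$, and
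let $\pi:Z=\bP(\sE)\to C$ be the projection. If
$H^0(Z,\wedge^pT_{Z/C}\otimes\sO_Z(-p))\neq0$ for some $p\geq1$, then $\sO_Z(1)$
is not ample.
\end{lemma}

\begin{proof}
This is the relative form of a standard computation; compare
\cite[Lemma 5.2]{ADK08}. Necessarily $p\leq r$. The Euler sequence yields the
Koszul resolution
$$
0\to\sO_Z(-p)\to\dots\to\pi^*(\wedge^{p-1}\sE^*)\otimes\sO_Z(-1)
\to\pi^*(\wedge^p\sE^*)\to\wedge^pT_{Z/C}\otimes\sO_Z(-p)\to0.
$$
All direct images of $\sO_Z(-i)$ vanish for $1\leq i\leq r$, so
$\pi_*(\wedge^pT_{Z/C}\otimes\sO_Z(-p))\simeq\wedge^p\sE^*$. If $\sE$ were
ample, then $\wedge^p\sE$ would be ample \cite[Corollary 6.1.16]{Laz04}, and its
dual would have no non-zero section.
\end{proof}

The last fact is contained in Snow's computations \cite{Sno86}, but is also
easy to check directly.

\begin{lemma}\label{quadric}
If $1\leq p<n$, then $H^0(Q_n,\wedge^pT_{Q_n}\otimes\sO_{Q_n}(-p))=0$.
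\end{lemma}

\begin{proof}
The bundle in question is $\Omega^q_{Q_n}(q)$, where $q=n-p$. A non-zero section
would restrict to a non-zero section of $\Omega^q_Q(q)\simeq T_Q(-1)$ on a
general linear section $Q\subset\bP^{q+2}$ of dimension $q+1\geq2$. By the
normal bundle sequence and the Euler sequence, $H^0(Q,T_Q(-1))$ is the kernel of
$$
\bC^{q+3}=H^0(Q,T_{\bP^{q+2}}(-1)|_Q)\to H^0(Q,\sO_Q(1)).
$$
This map sends a vector to the derivative of the equation of $Q$ in its
direction. It is injective because that quadratic form is non-degenerate.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{sec-proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $s$ be a non-zero section of
$\wedge^pT_X\otimes\sL^{-p}\subseteq T_X^{\otimes p}\otimes\sL^{-p}$. Let $\sF$
be the maximal destabilizing subsheaf of $T_X$, and $r$ its rank. By
\eqref{tensor}, $\mu(\sF)=\mu_{\max}(T_X)\geq1$.

Suppose first that $r=n$. Then $\mu(\omega_X\otimes\sL^j)\leq j-n$. So for
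$1\leq j\leq n$ the bundle $\omega_X\otimes\sL^j$ has no non-zero section,
unless $j=n$ and $\omega_X\simeq\sL^{-n}$. By Lemma~\ref{fujita} and
Theorem~\ref{KO}(2), the pair $(X,\sL)$ is $(\bP^n,\sO_{\bP^n}(1))$ or
$(Q_n,\sO_{Q_n}(1))$. In the latter case $p=n$ by Lemma~\ref{quadric}.

From now on let $r<n$, so that Section~\ref{sec-foliation} applies. By
Theorem~\ref{leaves}(3) we have $\mu_{\max}(T_X)=1$, and therefore
$\mu_{\max}(T_X/\sF)<1$. By \eqref{tensor}, the image of $s$ in
$(T_X/\sF)\otimes T_X^{\otimes(p-1)}\otimes\sL^{-p}$ vanishes on $X^\circ$. As
$s$ is alternating, this means that
$$
s|_{X^\circ}\in H^0(X^\circ,\wedge^p\sF\otimes\sL^{-p}).
$$

Choose $m_0$ such that $\Gamma$ is cut out in $X\times X$ by sections of
$(\sL\boxtimes\sL)^{m_0}$, and define admissible curves using an integer
$m>m_0$. Take an admissible curve $C$ with $s|_C\neq0$. Let
$\pi:Z\simeq\bP(\sE)\to C$ and $e:Z\to X$ be as in Theorem~\ref{leaves}(2).

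Near $\Sigma$ the differential of $e$ identifies $T_{Z/C}$ with $e^*\sF$, by
Lemma~\ref{family}(1). So $e^*s$ lies in the image of
$\wedge^pT_{Z/C}\otimes\sL_Z^{-p}$ on an analytic open set, and hence at the
generic point of $Z$. That is, $e^*s=de(\tau)$ for a non-zero rational section
$\tau$ of this subbundle of $\wedge^pT_Z\otimes\sL_Z^{-p}$. Lemma~\ref{lift},
applied to $(\pi,e):Z\to C\times X$ and to $s$ viewed as a twisted $p$-vector
field along the second factor, shows that $\tau$ is regular. By
Lemma~\ref{bundle}, $e^*\sL$ is not ample. Therefore $e$ contracts a curve to a
point $z\in X$. This curve dominates $C$ because $(\pi,e)$ is finite, and so
$$
C\times\{z\}\subseteq\Gamma.
$$

No non-zero section of $\sL^{m_0}$ vanishes on $C$. This follows from the Koszul
resolution of the ideal of $C$, since $H^{i-1}(X,\sL^{m_0-im})=0$ for
$1\leq i\leq n-1$ by Kodaira vanishing. The equations of $\Gamma$ must then
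vanish on all of $X\times\{z\}$, that is, $X\times\{z\}\subseteq\Gamma$.

By Lemma~\ref{family}(3), it follows that $z\in F_x$ whenever $x$ is a general
point of any admissible curve. Such points are Zariski dense in $X$. For each of
them the normalization of $F_x$ is $(\bP^r,\sO_{\bP^r}(1))$ by
Theorem~\ref{leaves}(1), and a line in this $\bP^r$ joins a point over $z$ to a
point over $x$. Corollary~\ref{lines} now gives
$(X,\sL)\simeq(\bP^n,\sO_{\bP^n}(1))$.
\end{proof}

\end{document}
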